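\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}

\title{The Edge-statistics Conjecture for Hypergraphs\\ of Polynomially Large Uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

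\begin{document}
\maketitle

\begin{abstract}
Sample $k$ vertices uniformly at random from a very large $r$-uniform hypergraph. The hypergraph form of the Edge-statistics Conjecture of Alon, Hefetz, Krivelevich and Tyomkyn asserts that for $0<\ell<\binom kr$ the sample spans exactly $\ell$ edges with probability at most $e^{-1}+o_k(1)$. Jain, Kwan, Mubayi and Tran proved this for every fixed $r$. We prove it uniformly for all $r\leq k^{1/20}$, and we show that in this range a non-negligible point probability can only come from vertices of abnormally large degree. Some restriction on $r$ is necessary. The bound fails when $r$ is about $k/4$, and for $r=k-k^{o(1)}$ we construct hypergraphs in which almost every $k$-vertex subset spans exactly one edge.
\end{abstract}

\section{Introduction}

How predictable can the number of edges in a random sample from a large hypergraph be? For integers $1\leq r\leq k\leq n$ and $0\leq\ell\leq\binom kr$, let $I_r(n,k,\ell)$ be the largest possible proportion of $k$-vertex subsets that span exactly $\ell$ edges in an $r$-uniform hypergraph on $n$ vertices. This quantity is non-increasing in $n$, and its limit $\ind_r(k,\ell)$ is called the \emph{edge-inducibility}. Taking complements shows that $\ind_r(k,\ell)=\ind_r(k,\binom kr-\ell)$.

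Empty and complete hypergraphs give $\ind_r(k,\ell)=1$ for $\ell\in\{0,\binom kr\}$. For the other values of $\ell$, Alon, Hefetz, Krivelevich and Tyomkyn \cite{AHKT} made the following conjecture in the case $r=2$, and suggested its extension to hypergraphs.

\begin{conjecture}[The Edge-statistics Conjecture]\label{conj}
For $0<\ell<\binom kr$ we have $\ind_r(k,\ell)\leq 1/e+o_k(1)$.
\end{conjecture}

A random hypergraph of density $1/\binom kr$ shows that $\ind_r(k,1)>1/e$ for all $r<k$, so the constant cannot be lowered.

For graphs, the conjecture was proved by combining work of Kwan, Sudakov and Tran \cite{KST} with independent work of Fox and Sauermann \cite{FS} and of Martinsson, Mousset, Noever and Truji\'c \cite{MMNT}. Jain, Kwan, Mubayi and Tran \cite{JKMT} then proved it for every fixed $r$, with $k$ sufficiently large in terms of $r$. Sharper bounds for fixed $r$ in various ranges of $\ell$ appear in \cite{G,GK,KS}. Fox, Kwan and Sauermann \cite{FKS} proved a bound of $1/e+o(1)$ in a different model, where vertices are included independently and the size of the sample is itself random.

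Much less is known when $r$ grows with $k$. Fox and Sauermann \cite[Theorem 1.4]{FS} showed that $\ind_r(k,\ell)\leq \frac{k}{k-r\ell}\cdot\frac1e$ for $1\leq\ell<k/r$, which settles the case $r\ell=o(k)$. The proof in \cite{JKMT}, which covers all $\ell$, relies on polynomial Littlewood--Offord inequalities. These necessarily deteriorate exponentially with the degree of the polynomial (see \cite{G,MNV}), so they cannot be expected to reach beyond $r=O(\log k)$. Our main result is that the conjecture nevertheless holds when $r$ is as large as a power of $k$.

\begin{theorem}\label{thm-main}
For all positive integers $r$, $k$ and $\ell$ with $r\leq k^{1/20}$ and $\ell<\binom kr$, we have
\[\ind_r(k,\ell)\leq\frac1e+o_k(1).\]
\end{theorem}

The error term depends on $k$ alone, and our proof gives $O(\log\log\log k/\log\log k)$. In particular, for $r\leq k^{1/20}$, every $r$-uniform hypergraph on $k$ vertices that is neither empty nor complete has inducibility at most $1/e+o_k(1)$. The proof is self-contained, so it also gives a new proof for fixed $r$.

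We deduce Theorem \ref{thm-main} from two results, which distinguish samples by their maximum degree. In both, $G$ is an arbitrary $r$-uniform hypergraph and $X=(x_1,\dots,x_k)$ is a sequence of independent uniformly random vertices of $G$. We write $e(X)$ and $\Delta(X)$ for the number of edges and the maximum degree of the hypergraph induced by $X$. If $e(X)=\ell$, then the average degree is $r\ell/k$.

\begin{theorem}\label{thm-large}
Fix $\gamma>0$, and let $k$ be sufficiently large. Then for all $r\leq k$ and all $\ell\geq1$,
\[\P\left[e(X)=\ell\text{ and }\Delta(X)\geq k^{\gamma}\cdot\frac{r\ell}{k}\right]\leq\frac1e+O_\gamma\left(\frac{\log\log\log k}{\log\log k}\right).\]
\end{theorem}

\begin{theorem}\label{thm-small}
If $r\leq k^{1/20}$ and $1\leq\ell\leq\frac12\binom kr$, then
\[\P\left[e(X)=\ell\text{ and }\Delta(X)\leq k^{-9/10}\ell\right]=O(k^{-1/200}).\]
\end{theorem}

To obtain Theorem \ref{thm-main}, we may assume that $\ell\leq\frac12\binom kr$. Since $k^{-9/10}\ell\geq k^{1/20}\cdot r\ell/k$, Theorem \ref{thm-large} with $\gamma=1/20$ and Theorem \ref{thm-small} together give $\P[e(X)=\ell]\leq1/e+o_k(1)$. If $G$ has $n$ vertices, then $\P[e(X)=\ell]$ differs from the proportion of $k$-vertex subsets with $\ell$ edges by at most $k^2/n$, and we let $n\to\infty$.

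We always have $\Delta(X)\leq\frac rk\binom kr$. So Theorem \ref{thm-small} also gives a polynomial bound away from the extreme values of $\ell$.

\begin{corollary}
If $r\leq k^{1/20}$ and $k^{-1/20}\leq\ell/\binom kr\leq1-k^{-1/20}$, then $\ind_r(k,\ell)=O(k^{-1/200})$.
\end{corollary}

Conjecture \ref{conj} is false without a restriction on $r$. Let $k=4r-1$, let $U$ contain a proportion $\lambda/k$ of all vertices, and take as edges the $r$-sets with exactly one vertex in $U$. A sample with $a$ vertices in $U$ spans $a\binom{k-a}{r-1}$ edges, and this number is the same for $a=3$ and $a=4$. For this common value $\ell$ and for $\lambda=2\sqrt3$, we obtain
\[\ind_r(k,\ell)\geq e^{-\lambda}\left(\frac{\lambda^3}{6}+\frac{\lambda^4}{24}\right)-o_k(1)>0.4\]
when $k$ is large. For $r$ close to $k$, the edge-inducibility is not even bounded away from $1$.

\begin{theorem}\label{thm-construction}
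For every $\eps>0$ there is $\beta>0$ such that $\ind_r(k,1)\geq1-\eps$ whenever $k$ is sufficiently large and $1\leq k-r\leq k^{\beta}$.
\end{theorem}

We do not know where between $k^{1/20}$ and $k/4$ the conjecture stops being true. The exponent $1/20$ has not been optimized, but our proof of Theorem \ref{thm-small} cannot go past $r=\sqrt k$.

Several ideas from earlier work enter the proofs. Theorem \ref{thm-large} builds on the argument of Martinsson et al.\ \cite[Proposition 2.1]{MMNT} for $\ell=o(k)$. We replace their isolated vertices by vertices of small degree, and the main task is to find a suitable gap in the degree sequence. Theorem \ref{thm-small} uses the recent bound on the edge boundary of the zero set of a polynomial on the cube, presented by Grebennikov \cite{G}, which is linear in the degree. It also uses alternating sums over swaps of vertices, as do \cite{BS,JKMT,KST}. The new point is to show that the edge count must be \emph{exactly} constant on a large product of swaps, and to derive a contradiction from this with losses only polynomial in $r$. Theorem \ref{thm-construction} uses random families of initial segments, as in Pikhurko's construction of Tur\'an systems \cite{P}.

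\medskip
\noindent\textit{Organization.} Theorem \ref{thm-large} is proved in Section \ref{sect-large}. Section \ref{sect-small} contains the main part of the proof of Theorem \ref{thm-small}, and the lemmas stated there are proved in Sections \ref{sect-rigid} to \ref{sect-heavy}. Theorem \ref{thm-construction} is proved in Section \ref{sect-construction}.

\medskip
\noindent\textit{Notation.} Logarithms are to base $2$. We write $[n]=\{1,\dots,n\}$ and $(n)_t=n(n-1)\cdots(n-t+1)$. Let $V$ be the vertex set of $G$. For a sequence $Z=(z_1,\dots,z_t)\in V^t$, let $G[Z]$ be the hypergraph on $[t]$ in which an $r$-set $S$ is an edge if the vertices $z_i$ with $i\in S$ are distinct and form an edge of $G$. We write $e(Z)$, $\deg_Z(i)$ and $\Delta(Z)$ for its number of edges, the degree of the position $i$, and its maximum degree. Throughout, $k$ is sufficiently large, and implied constants are absolute except for a dependence on $\gamma$ in Section \ref{sect-large}.

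\section{Proof of Theorem \ref{thm-large}}\label{sect-large}

The following definition describes samples in which a vertex of large degree is followed only by vertices of much smaller degree.

\begin{definition}
Let $a>0$ be real and let $L\geq2$ be an integer. A sequence $Z\in V^k$ is \emph{$(a,L)$-split at} $i\in[k-1]$ if $e(Z)=\ell$, $\deg_Z(i)\geq La$, and $\deg_Z(j)<a$ for all $j>i$.
\end{definition}

A sequence is $(a,L)$-split at no more than one position. Fix $a$ and $L$ for the moment. For $Y\in V^{k-1}$ and $i\in[k-1]$, let $\lambda_i(Y)$ be the probability that
\[(y_1,\dots,y_{i-1},u,y_i,\dots,y_{k-1})\]
is $(a,L)$-split at $i$, where $u\in V$ is uniformly random. Let $\lambda(Y)=\sum_i\lambda_i(Y)$. The degree of the inserted position in such a split sequence is $\ell-e(Y)$, so
\begin{equation}\label{eq-deficit}
\lambda(Y)>0\quad\text{implies}\quad e(Y)\leq\ell-La.
\end{equation}
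From now on $Y\in V^{k-1}$ is uniformly random, and we write $\lambda=\lambda(Y)$. Then $X$ is $(a,L)$-split with probability $\E\lambda$.

\begin{lemma}\label{lem-moments}
We have $\displaystyle\sum_{j=0}^{L}\frac{\E[\lambda^j\one_{\lambda>0}]}{j!}\leq1$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_{k-1+L}$ be independent uniformly random vertices. We identify a set of positions with the corresponding subsequence. Consider a set $J$ with $|J|\leq L$ and $J\su[k-2+|J|]$, and let $Y_J=[k-1+|J|]\sm J$. Call $J$ \emph{admissible} if $\lambda(Y_J)>0$ and, for every $u\in J$, the subsequence $Y_J\cup\{u\}$ is $(a,L)$-split at the position of $u$.

The sets $J$ of size $j$ correspond to the tuples $(n_1,\dots,n_{k-1})$ of non-negative integers with sum $j$, where $n_i$ counts the elements of $J$ directly preceding the $i$-th element of $Y_J$. By conditioning on $Y_J$, we see that $J$ is admissible with probability $\E[\one_{\lambda>0}\prod_i\lambda_i(Y)^{n_i}]$. By the multinomial theorem, the sum of these probabilities over all $J$ of size $j$ is at least $\E[\lambda^j\one_{\lambda>0}]/j!$. So it suffices to show that at most one set is admissible.

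Suppose that $J\neq J'$ are both admissible. Let $u$ be the smallest element of their symmetric difference, say $u\in J\sm J'$, and let $Z=Y_J\cup\{u\}$. The sets $J$ and $J'$ agree below $u$, and at most $k-2$ positions below $u$ lie outside them. Hence $Y_{J'}$ contains $u$ and all earlier elements of $Z$. Furthermore, $Y_{J'}$ misses exactly $L$ elements of $[k-1+L]$. So $Z\sm Y_{J'}$ consists of at most $L$ positions, all later than $u$, and each of them has degree less than $a$ in $Z$. This gives $e(Y_{J'})>\ell-La$, contradicting (\ref{eq-deficit}).
\end{proof}

\begin{corollary}\label{cor-split}
For every $a>0$ and $L\geq2$, the following statements hold.
\begin{itemize}
\item[(i)] $X$ is $(a,L)$-split with probability at most $1/e+2/L$.
\item[(ii)] $X$ is $(a,2)$-split at a position of degree less than $4a$ with probability at most
\[\sqrt{2\,\P[2a\leq\ell-e(Y)<4a]}.\]
\end{itemize}
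\end{corollary}

\begin{proof}
For $j\geq1$ we have $\lambda^j\geq j\lambda-(j-1)$, and $\sum_{j=1}^L(j-1)/j!\leq1$. So whenever $\lambda>0$,
\[\sum_{j=0}^L\frac{\lambda^j}{j!}\geq\lambda\sum_{j=0}^{L-1}\frac1{j!}\geq\left(e-\frac2L\right)\lambda.\]
Lemma \ref{lem-moments} now gives (i). The probability in (ii) equals $\E[\lambda\one_{2a\leq\ell-e(Y)<4a}]$, where $\lambda$ is defined with $L=2$. Since $\E\lambda^2\leq2$ by Lemma \ref{lem-moments}, the Cauchy--Schwarz inequality gives (ii).
\end{proof}

It remains to choose $a$ and $L$ so that almost all samples in Theorem \ref{thm-large} are $(a,L)$-split. Let $M=\lfloor\frac\gamma2\log k\rfloor-1$. For $0\leq s\leq M+1$, let
\[a_s=2^{-s}k^\gamma\cdot\frac{r\ell}{k},\]
and let $N_s$ be the number of positions of degree at least $a_s$ in $X$. The event in the theorem is $\cA=\{e(X)=\ell\text{ and }N_0\geq1\}$. The degrees sum to $r\ell$ on $\cA$, so there
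\[1\leq N_0\leq N_1\leq\dots\leq N_{M+1}\leq k^{1-\gamma/2}.\]
On $\cA$, let $i_s$ be the last position of degree at least $a_s$. Permuting $X$ at random changes neither its distribution, nor $\cA$, nor the numbers $N_s$. So if we condition on $\cA$ and on these numbers, then
\begin{equation}\label{eq-order}
\P[i_t=k]\leq k^{-\gamma/2}\qquad\text{and}\qquad\P[\deg_X(i_t)\geq a_s]=\frac{N_s}{N_t}\quad\text{for }s\leq t.
\end{equation}

\begin{lemma}\label{lem-gap}
We have $\displaystyle\E\left[\one_{\cA}\sum_{s=1}^M\left(1-\frac{N_{s-1}}{N_s}\right)\right]=O\left(\frac{M}{\log M}\right)$.
\end{lemma}

\begin{proof}
Suppose that $\cA$ holds, that $i_{s+1}<k$, and that $a_s\leq\deg_X(i_{s+1})<a_{s-1}$. Then $X$ is $(a_{s+1},2)$-split at a position of degree less than $4a_{s+1}$. By (\ref{eq-order}) and Corollary \ref{cor-split}(ii),
\[\E\left[\one_{\cA}\frac{N_s-N_{s-1}}{N_{s+1}}\right]\leq\sqrt{2p_s}+k^{-\gamma/2},\qquad\text{where }p_s=\P[a_s\leq\ell-e(Y)<a_{s-1}].\]
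Since $\sum_sp_s\leq1$, the sum of these expectations over $s\in[M]$ is at most $2\sqrt M$.

If $N_{s+1}\leq M^{1/4}N_s$, then $1-N_{s-1}/N_s\leq M^{1/4}(N_s-N_{s-1})/N_{s+1}$. So these indices contribute at most $2M^{3/4}$ to the expectation in the lemma. On $\cA$ there are at most $4\log k/\log M=O(M/\log M)$ other indices, and each contributes at most $1$.
\end{proof}

Let $h=\lceil\log\log M\rceil$ and $L=2^h$. Among $\lfloor M/h\rfloor$ disjoint blocks of $h$ consecutive indices, Lemma \ref{lem-gap} provides a block $\{s+1,\dots,s+h\}$ with
\[\E\left[\one_{\cA}\left(1-\frac{N_s}{N_{s+h}}\right)\right]\leq\E\left[\one_{\cA}\sum_{t=s+1}^{s+h}\left(1-\frac{N_{t-1}}{N_t}\right)\right]=O\left(\frac h{\log M}\right).\]
On $\cA$, the sequence $X$ is $(a_{s+h},L)$-split unless $i_{s+h}=k$ or $\deg_X(i_{s+h})<a_s$. Hence (\ref{eq-order}) and Corollary \ref{cor-split}(i) give
\[\P[\cA]\leq\frac1e+\frac2L+k^{-\gamma/2}+O\left(\frac h{\log M}\right)=\frac1e+O\left(\frac{\log\log\log k}{\log\log k}\right).\]
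This proves Theorem \ref{thm-large}.

\section{Proof of Theorem \ref{thm-small}}\label{sect-small}

In this section we prove Theorem \ref{thm-small} assuming five lemmas. Let $r\leq k^{0.05}$ and $1\leq\ell\leq\frac12\binom kr$, and set
\[\delta=k^{-0.005},\quad\theta=k^{-0.895},\quad m=\lfloor k^{0.945}\rfloor,\quad b=\lceil k^{0.39}\rceil,\quad q=\lceil k^{0.055}\rceil.\]
These choices ensure that
\begin{equation}\label{eq-param}
\frac{rm}{k},\ \ \frac{r^2}{\theta k},\ \ \frac rq,\ \ \frac{r^2}{k},\ \ \frac{rk\theta^{3/4}}{b}\ \leq\ \delta\qquad\text{and}\qquad\frac{bqr}{\sqrt k}=O(\delta).
\end{equation}

We generate $X$ together with some spare vertices. Let $n=k+m$, let $W=(w_1,\dots,w_n)\in V^n$ be uniformly random, and let $H=G[W]$. Independently, list the vertex set $[n]$ of $H$ in uniformly random order as
\[v_1,\dots,v_k,v_1',\dots,v_m'.\]
Set $x_i=w_{v_i}$ and $x_i'=w_{v_i'}$. These $n$ vertices of $G$ are independent and uniform, and $G[X]$ is a copy of the subhypergraph of $H$ induced by $\{v_1,\dots,v_k\}$. For $J\su[m]$, let $X^J$ be obtained from $X$ by replacing $x_i$ with $x_i'$ for all $i\in J$.

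For each $i\in[b]$, let $x_{i,0}=x_i$ and $x_{i,1}=x_i'$, and let $x_{i,2},\dots,x_{i,q}$ be further independent uniformly random vertices. Let $\cR$ be the event that
\[e(x_{1,t_1},\dots,x_{b,t_b},x_{b+1},\dots,x_k)=\ell\qquad\text{for all }t_1,\dots,t_b\in\{0,\dots,q\}.\]
Although $\cR$ imposes exponentially many equations, it is almost implied by the first of them.

\begin{lemma}\label{lem-rigid}
The probability that $e(X)=\ell$ and $\cR$ fails is $O(\delta)$.
\end{lemma}

This will be proved in Section \ref{sect-rigid}. We next identify two obstructions to $\cR$. The first is treated in Section \ref{sect-edge}, and it is the only place where we use $\ell\leq\frac12\binom kr$.

\begin{lemma}\label{lem-edge}
The probability that $\cR$ holds and $\{v_1,\dots,v_b\}$ contains an edge of $H$ is $O(\delta)$.
\end{lemma}

When $H$ is very sparse, $\{v_1,\dots,v_b\}$ need not contain an edge. The second obstruction takes its place. For $T\su[n]$, let $d(T)$ be the number of edges of $H$ containing $T$.

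\begin{definition}
A set $T\su[n]$ is \emph{heavy} if $d(T)>\theta^{|T|}e(H)$. It is a \emph{core} if it is heavy and no proper subset of it is heavy.
\end{definition}

The empty set is not heavy, and every heavy set contains a core. The next three lemmas will be proved in Section \ref{sect-heavy}.

\begin{lemma}\label{lem-core}
Condition on $H$ and $v_1,\dots,v_m$, and let $I\su[m]$ be such that $\{v_i:i\in I\}$ is a core. Then the probability that $e(X^J)$ has the same value for all $J\su I$ is at most $3\delta$.
\end{lemma}

\begin{lemma}\label{lem-matching}
Condition on an outcome of $H$ that has at least one edge and no core of size $1$. If at least half of the edges contain a core of size $2$ or $3$, then $e(X)=\ell$ with probability $O(\delta)$.
\end{lemma}

\begin{lemma}\label{lem-spread}
Condition on an outcome of $H$ that has at least one edge. If at least half of the edges contain no core of size at most $3$, then with probability $1-O(\delta)$ the set $\{v_1,\dots,v_b\}$ contains an edge or a core.
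\end{lemma}

Let $\cA$ be the event that $e(X)=\ell$ and $\Delta(X)\leq k^{-0.9}\ell$. On $\cA$ we have $e(H)\geq\ell\geq1$. We bound $\P[\cA]$ by dividing the outcomes of $H$ with at least one edge into three groups.

First suppose that $H$ has a core $\{v\}$ of size $1$. Each edge of $H$ meets $\{v_1',\dots,v_m'\}$ with probability at most $rm/n\leq\delta$. By Markov's inequality, with probability at least $1-2\delta$ more than half of the edges through $v$ lie in $\{v_1,\dots,v_k\}$. In that case $\Delta(X)>\theta e(H)/2\geq k^{-0.9}e(X)$, and $\cA$ fails. So this group contributes at most $2\delta$.

The second group consists of the outcomes covered by Lemma \ref{lem-matching}. It contributes $O(\delta)$.

Lemma \ref{lem-spread} applies to all remaining outcomes. By this lemma and Lemma \ref{lem-rigid}, the contribution of the third group is at most $O(\delta)$ plus the probability that $\cR$ holds and $\{v_1,\dots,v_b\}$ contains an edge or a core. For an edge, this probability is $O(\delta)$ by Lemma \ref{lem-edge}. For a core, choose one as a function of $H$ and $v_1,\dots,v_b$. On $\cR$ we have $e(X^J)=\ell$ for all $J\su[b]$, so Lemma \ref{lem-core} bounds the probability by $3\delta$.

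Altogether $\P[\cA]=O(\delta)$, which proves Theorem \ref{thm-small}.

\section{Proof of Lemma \ref{lem-rigid}}\label{sect-rigid}

We use the following inequality. Up to the constant, it is the bound on the total influence of $\one_{P\neq0}$ presented by Grebennikov \cite{G}, who attributes its discovery to GPT-6 Pro. It also follows from the proof of the asymptotic Gotsman--Linial conjecture in \cite{OAI}. A proof is included in the appendix.

\begin{lemma}\label{lem-cube}
Let $P$ be a real polynomial of degree at most $d$ on $\{-1,1\}^N$. Then at most $2d\sqrt N\cdot2^N$ edges of the cube have exactly one endpoint in the zero set of $P$.
\end{lemma}

The common zero set of finitely many such polynomials is the zero set of a generic linear combination of them. So the same bound holds for common zero sets, regardless of the number of polynomials. This is what allows us to iterate the following corollary.

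\begin{corollary}\label{cor-swap}
Let $\cZ\su V^N$ be invariant under permutations of the coordinates. Suppose that $\cZ$ is the common zero set of finitely many real functions, each a sum of terms depending on at most $r$ coordinates. If $z_1,\dots,z_N,z_1'$ are independent uniformly random vertices, then
\[\P[(z_1,z_2,\dots,z_N)\in\cZ\text{ and }(z_1',z_2,\dots,z_N)\notin\cZ]\leq\frac{2r}{\sqrt N}.\]
\end{corollary}

\begin{proof}
Sample two independent vertices for each coordinate, and use a uniformly random $\xi\in\{-1,1\}^N$ to select one from each pair. Given the pairs, each of our functions is a polynomial of degree at most $r$ in $\xi$. By Lemma \ref{lem-cube}, the expected number of $i$ such that the selected sequence lies in $\cZ$ and leaves $\cZ$ when $\xi_i$ is flipped is at most $2r\sqrt N$. By symmetry, each coordinate contributes equally to this expectation.
\end{proof}

For $0\leq j\leq b$, let $\cR_j$ be the event that $e(x_{1,t_1},\dots,x_{j,t_j},x_{j+1},\dots,x_k)=\ell$ for all $t_1,\dots,t_j$. Then $\cR_0$ is the event $e(X)=\ell$, and $\cR_b=\cR$.

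Fix $j\in[b]$ and condition on all $x_{i,t}$ with $i<j$. Then $\cR_{j-1}$ says that $(x_j,\dots,x_k)$ lies in a set $\cZ$ as in Corollary \ref{cor-swap}, with $N=k-j+1\geq k/2$. If $\cR_{j-1}$ holds and $\cR_j$ fails, then $(x_{j,t},x_{j+1},\dots,x_k)\notin\cZ$ for some $t\in[q]$. Hence $\P[\cR_{j-1}\sm\cR_j]=O(qr/\sqrt k)$. Summing over $j$ and using (\ref{eq-param}) proves Lemma \ref{lem-rigid}.

\section{Proof of Lemma \ref{lem-edge}}\label{sect-edge}

The idea is to write down a linear combination of edge counts that estimates whether a given $r$-set is an edge. On $\cR$, this estimate is forced to equal $\ell/\binom kr\leq1/2$.

Condition on an outcome of $x_1,\dots,x_b$ that spans an edge. By symmetry, we may assume that $x_1,\dots,x_r$ form an edge, and we rename these vertices $u_1,\dots,u_r$. For a function $F$ on $V^k$ and $i\in[r]$, let
\[D_iF(z)=F(z_1,\dots,z_{i-1},u_i,z_{i+1},\dots,z_k)-F(z).\]
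Write $D_I=\prod_{i\in I}D_i$, and define
\[\Phi(z)=\sum_{I\su[r]}\binom{k-|I|}{r-|I|}^{-1}D_Ie(z).\]
Below, $z_B$ denotes the tuple $(z_i)_{i\in B}$.

\begin{claim}\label{claim-hoeffding}
We can write $\Phi(z)=\sum_{B\su[k],\,|B|\leq r}\Phi_B(z_B)$, where $\Phi_\emptyset=1$, each $\Phi_B$ has mean zero in each of its arguments, and
\[|\Phi_B|\leq4^{|B\cap[r]|}\left(\frac{4r}k\right)^{|B\sm[r]|}.\]
\end{claim}

\begin{proof}
We use the Hoeffding decomposition \cite{H}. Let $g\colon V^r\to\{0,1\}$ be the indicator function of the edges of $G$. When $g$ is given fewer than $r$ arguments, we mean its average over the missing ones. For $|A|\leq r$, let
\[h(z_A)=\sum_{A'\su A}(-1)^{|A\sm A'|}g(z_{A'}).\]
Then $h$ has mean zero in each argument and $g(z_A)=\sum_{A'\su A}h(z_{A'})$. Therefore
\[e(z)=\sum_{A\su[k],\,|A|\leq r}\binom{k-|A|}{r-|A|}h(z_A).\]

We have $D_Ih(z_A)=0$ unless $I\su A$, and in that case
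\[D_Ih(z_A)=\sum_{C\su I}(-1)^{|C|}h(u_{I\sm C},z_{(A\sm I)\cup C}).\]
Substituting $J=I\sm C$ and $B=(A\sm I)\cup C$, we obtain $\Phi=\sum_B\Phi_B$ with
\begin{equation}\label{eq-PhiB}
\Phi_B(z_B)=\sum_{C\su B\cap[r]}(-1)^{|C|}\sum_{\substack{J\su[r]\sm B\\|J|\leq r-|B|}}h(u_J,z_B)\prod_{t=|C|}^{|B|-1}\frac{r-t-|J|}{k-t-|J|}.
\end{equation}
This has mean zero in each argument, and $\Phi_\emptyset=\sum_{J\su[r]}h(u_J)=g(u_1,\dots,u_r)=1$.

It remains to bound the inner sum in (\ref{eq-PhiB}). Fix $B$, $C$ and $z_B$. Let $s=|B\cap[r]|$ and $p=|B\sm[r]|$, and let $R=[r]\sm B$, so that $r-|B|=|R|-p$. We work with functions on the subsets $K\su R$ of size at most $|R|-p$, equipped with the supremum norm. The function
\[\psi(K)=\sum_{J\su K}h(u_J,z_B)=\sum_{A\su B}(-1)^{|B\sm A|}g(u_K,z_A)\]
has norm at most $2^{|B|}$. Consider the operator
\[(\cL\varphi)(K)=\sum_{i\in K}\big(\varphi(K)-\varphi(K\sm\{i\})\big).\]
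It has norm at most $2r$, and it maps the function $K\mapsto\one_{J\su K}$ to $|J|$ times itself. For $0\leq t\leq r$, the operator $r-t-\cL$ has norm at most $3r$. By the geometric series, $(k-t-\cL)^{-1}$ has norm at most $1/(k-3r)$. Since $k\geq6r$, the function
\[\psi'=\prod_{t=|C|}^{s-1}(r-t-\cL)\prod_{t=|C|}^{|B|-1}(k-t-\cL)^{-1}\,\psi\]
has norm at most $2^{|B|}(2/k)^p$.

Passing from $\psi$ to $\psi'$ multiplies the term $h(u_J,z_B)$ by all the factors in (\ref{eq-PhiB}) except
\[\prod_{t=s}^{|B|-1}(r-t-|J|)=(|R|-|J|)_p=(|R|)_p\cdot\P[J\su K],\]
where $K$ is a uniformly random subset of $R$ of size $|R|-p$. So the inner sum in (\ref{eq-PhiB}) equals $(|R|)_p\cdot\E\psi'(K)$, which has absolute value at most $2^{|B|}(2r/k)^p$. There are $2^s$ choices of $C$, and the claim follows.
\end{proof}

Let $\Theta$ be the average of
\[\Phi(x_{1,t_1},\dots,x_{r,t_r},x_{r+1}',\dots,x_b',x_{b+1},\dots,x_k)\]
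over all $t_1,\dots,t_r\in[q]$. The vertices appearing here are still independent and uniform after our conditioning. By Claim \ref{claim-hoeffding}, we have $\E\Theta=1$. Moreover, two terms $\Phi_B$ are uncorrelated unless they involve exactly the same random vertices. Hence, by (\ref{eq-param}),
\[\operatorname{Var}\Theta=\sum_{B\neq\emptyset}q^{-|B\cap[r]|}\,\E\Phi_B^2\leq\left(1+\frac{16}q\right)^r\left(1+\frac{16r^2}{k^2}\right)^k-1=O(\delta).\]
If $\cR$ holds, then all terms $D_Ie$ with $I\neq\emptyset$ vanish at the points in this average, and $\Theta=\ell/\binom kr\leq1/2$. By Chebyshev's inequality, this has probability $O(\delta)$. This proves Lemma \ref{lem-edge}.

\section{Proof of Lemmas \ref{lem-core}, \ref{lem-matching} and \ref{lem-spread}}\label{sect-heavy}

\subsection{Proof of Lemma \ref{lem-core}}

Let $T=\{v_i:i\in I\}$. For $J\su I$, let $n_J$ be the number of edges of $G[X^J]$ that contain all positions in $I$. The other edges cancel in the alternating sum, so
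\begin{equation}\label{eq-alt}
\sum_{J\su I}(-1)^{|J|}e(X^J)=\sum_{J\su I}(-1)^{|J|}n_J\geq d(T)-Q,\qquad\text{where }Q=d(T)-n_\emptyset+\sum_{J\neq\emptyset}n_J.
\end{equation}
If $e(X^J)$ has the same value for all $J\su I$, then the left-hand side is zero, and so $Q\geq d(T)$. Since $Q\geq0$ and $d(T)>0$, it suffices by Markov's inequality to prove that $\E Q\leq3\delta\cdot d(T)$.

Under our conditioning, $v_1',\dots,v_m'$ is a uniformly random sequence of distinct elements of the $k$-element set $[n]\sm\{v_1,\dots,v_m\}$. The number $d(T)-n_\emptyset$ counts the edges of $H$ that contain $T$ and meet this sequence. So its expectation is at most $d(T)\cdot rm/k\leq\delta\cdot d(T)$.

Now let $J\neq\emptyset$ and $T'=\{v_i:i\in I\sm J\}$. Every edge counted by $n_J$ corresponds to an edge of $H$ containing $T'$ and all $v_i'$ with $i\in J$. Hence $\E n_J\leq d(T')(r/k)^{|J|}$. As $T$ is heavy and $T'$ is not, we have $d(T')\leq\theta^{-|J|}d(T)$. Therefore
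\[\sum_{J\neq\emptyset}\E n_J\leq d(T)\left(\left(1+\frac r{\theta k}\right)^r-1\right)\leq d(T)(e^\delta-1)\leq2\delta\cdot d(T),\]
by (\ref{eq-param}). This proves Lemma \ref{lem-core}.

\subsection{Proof of Lemma \ref{lem-matching}}

Let $\cM$ be a maximal family of pairwise disjoint cores of size $2$ or $3$. At least half of the edges of $H$ meet a member of $\cM$, and every vertex has degree at most $\theta e(H)$. So $|\cM|\geq1/(6\theta)$.

The number of members of $\cM$ contained in $\{v_1,\dots,v_m\}$ has expectation
\[\mu\geq|\cM|\frac{(m)_3}{(n)_3}=\Omega(k^{0.73}).\]
Its variance is at most $\mu$, because the events that disjoint sets lie in a random $m$-element set are pairwise negatively correlated. So this number is at least $\mu/2$ with probability $1-O(\delta)$.

Call $T\in\cM$ \emph{active} if $T=\{v_i:i\in I\}$ for some $I\su[m]$ and the values $e(X^J)$ with $J\su I$ are not all equal. Let $\sigma$ be the number of active sets. By Lemma \ref{lem-core} and Markov's inequality, with probability at least $1-6\delta$ at least half of the members of $\cM$ inside $\{v_1,\dots,v_m\}$ are active. Thus
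\begin{equation}\label{eq-active}
\P[\sigma<\mu/4]=O(\delta).
\end{equation}

For an upper bound on $\sigma$, condition also on the unordered pairs $\{v_i,v_i'\}$ with $i\in[m]$, and on $v_{m+1},\dots,v_k$. The remaining randomness is a uniform $\xi\in\{-1,1\}^m$, which selects $v_i$ from each pair. Then $e(X)-\ell$ is a polynomial of degree at most $r$ in $\xi$. Let $\cZ$ be its zero set.

Suppose that $\xi\in\cZ$ and that $T=\{v_i:i\in I\}$ is active for $\xi$. The subcube through $\xi$ in the directions $I$ is not contained in $\cZ$. So it contains an edge of the cube with exactly one endpoint in $\cZ$, and we assign one such edge to $(\xi,T)$.

Each edge of the cube is assigned to at most two pairs $(\xi,T)$. Indeed, if the edge has direction $i$, then $T$ contains one of the two vertices of the $i$-th pair. This leaves at most two choices for $T\in\cM$. The set $T$ determines $I$ and the coordinates of $\xi$ in $I$, and the edge determines the other coordinates. By Lemma \ref{lem-cube}, it follows that
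\[\E[\sigma\one_{e(X)=\ell}]\leq4r\sqrt m\leq4k^{0.5225}.\]
Together with (\ref{eq-active}), this gives $\P[e(X)=\ell]\leq O(\delta)+16k^{0.5225}/\mu=O(\delta)$, as required.

\subsection{Proof of Lemma \ref{lem-spread}}

This is a second moment computation for a spread distribution, of a kind familiar from \cite{ALWZ,FKNP}. Choose an edge $S$ uniformly among those containing no core of size at most $3$. If $S$ contains a core, let $T$ be a fixed core inside $S$. Otherwise let $T=S$. We claim that every non-empty $B\su[n]$ satisfies
\begin{equation}\label{eq-spread}
\P[B\su T]\leq2\theta^{3|B|/4}.
\end{equation}
The left-hand side is at most $2d(B)/e(H)$, so this holds if $B$ is not heavy. If $B$ is heavy and $B\su T$ is possible, then $B$ is itself a core, and $|B|\geq4$. For any $v\in B$ we then have
\[d(B)\leq d(B\sm\{v\})\leq\theta^{|B|-1}e(H)\leq\theta^{3|B|/4}e(H),\]
which proves (\ref{eq-spread}).

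Let $U=\{v_1,\dots,v_b\}$. A given $t$-element set lies in $U$ with probability $\pi_t=(b)_t/(n)_t$. Define
\[\Gamma=\E_T\left[\frac{\one_{T\su U}}{\pi_{|T|}}\right],\]
which is a function of $U$ with mean $1$. Let $\rho=n/(b-r)$. For $0\leq j\leq t,t'\leq r$ we have
\[\pi_{t+t'-j}\leq\pi_t\pi_{t'-j}\leq\rho^j\pi_t\pi_{t'}.\]
So if $T'$ is an independent copy of $T$, then by (\ref{eq-spread}) and (\ref{eq-param}),
\[\E\Gamma^2\leq\E\rho^{|T\cap T'|}\leq\E_T\sum_{B\su T}\rho^{|B|}\,\P[B\su T']\leq1+2\left((1+\rho\theta^{3/4})^r-1\right)=1+O(\delta).\]
By Chebyshev's inequality, $\Gamma>0$ with probability $1-O(\delta)$. In that case $U$ contains an edge or a core. This proves Lemma \ref{lem-spread}.

\section{Proof of Theorem \ref{thm-construction}}\label{sect-construction}

We may assume that $\eps<1$. Let $\eta=\eps/3$, $M=\lceil\eta^{-2}\rceil$ and $\beta=1/(2M+2)$. Write $t=k-r$ and $K=\lfloor k^{2\beta}\rfloor$, and let $n_j=K^j$ for $0\leq j\leq M$. Then $t/K=o_k(1)$ and $n_M\leq r$. For a set $A$ of at least $r$ integers, let $A^{(j)}$ consist of its $n_j$ smallest elements.

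Let $n\geq k$. For each $j\in[M]$, form a random family $\cF_j$ by including every $(n_j-t)$-element subset of $[n]$ independently with probability $\eta/\binom{n_j}{t}$. Declare an $r$-set $S\su[n]$ to be an edge if there is $j\in[M]$ such that
\begin{itemize}
\item the $n_j-t$ smallest elements of $S$ form a member of $\cF_j$, and
\item for every $1\leq i<j$, the set $S^{(i)}$ contains no member of $\cF_i$.
\end{itemize}
It suffices to show that each fixed $k$-set $A$ contains exactly one edge with probability at least $1-\eps$.

A \emph{$j$-witness} is a member of $\cF_j$ contained in $A^{(j)}$. Call it \emph{regular} if it contains both $A^{(j-1)}$ and the largest element of $A^{(j)}$. The expected number of witnesses that are not regular is at most
\[\sum_{j=1}^M\eta\cdot\frac{t(n_{j-1}+1)}{n_j}\leq\frac{2Mt}{K}=o_k(1).\]
The numbers of $j$-witnesses for $j\in[M]$ are independent binomial random variables with mean $\eta$. They all vanish with probability at most $e^{-\eta M}\leq\eta$. Given the first index $j$ for which a $j$-witness exists, there is a second $j$-witness with probability at most $\eta$. So with probability at least $1-\eps$, all witnesses are regular, this first index $j$ exists, and there is exactly one $j$-witness $F$. Assume that this happens.

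The set $A\sm(A^{(j)}\sm F)$ has size $r$. Its $n_j-t$ smallest elements form $F$, and its $n_{j-1}$ smallest elements form $A^{(j-1)}$. Hence it is an edge.

Conversely, let $S\su A$ be an edge by virtue of an index $j'$. Since $|A\sm S|=t$, the $n_{j'}-t$ smallest elements of $S$ lie in $A^{(j')}$, and so they form a $j'$-witness $F'$. In particular, $j'\geq j$. As $F'$ is regular, we have $S=A\sm(A^{(j')}\sm F')$ and $S^{(i)}=A^{(i)}$ for all $i<j'$. If $j'>j$, then $S^{(j)}$ contains $F$, which the definition of an edge forbids. So $j'=j$ and $F'=F$, and $S$ is the edge found above. This proves Theorem \ref{thm-construction}.

\section*{Appendix}

We prove Lemma \ref{lem-cube}, using the rank argument from \cite{G}. Let $f=\one_{P\neq0}$, with Fourier coefficients $\hat f(S)$, and let $Q$ be the operator of multiplication by $f$. Let $V_j$ be the space of functions of degree at most $j$ on the cube, and let $\Pi_j$ be the orthogonal projection onto it. Let $\alpha_j$ be the dimension of $\{\varphi\in V_j:Q\varphi=\varphi\}$.

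The operator $T_j=\Pi_jQ\Pi_j$ has its eigenvalues in $[0,1]$, and the eigenvalue $1$ has multiplicity $\alpha_j$. Its rank is $\dim QV_j$. Multiplication by $P$ maps $QV_j$ injectively into $\{\varphi\in V_{j+d}:Q\varphi=\varphi\}$, so this rank is at most $\alpha_{j+d}$. In the Fourier basis, $Q$ has entries $\hat f(S\triangle S')$. Since $T_j-T_j^2=\Pi_jQ(1-\Pi_j)Q\Pi_j$, we obtain
\[\sum_{|S|\leq j<|S'|}\hat f(S\triangle S')^2=\operatorname{tr}(T_j-T_j^2)\leq\frac{\alpha_{j+d}-\alpha_j}{4}.\]
Summing over $0\leq j\leq N$ and dividing by $2^N$ gives
\[\sum_{R\su[N]}\hat f(R)^2\cdot\E\max\{|S\triangle R|-|S|,0\}\leq\frac d4,\]
where $S\su[N]$ is uniformly random. The variable $|S\triangle R|-|S|$ is a sum of $|R|$ independent random signs. It has second moment $|R|$ and fourth moment at most $3|R|^2$, so by H\"older's inequality its absolute value has mean at least $\sqrt{|R|/3}$. By symmetry, the expectation above is half of that mean. Hence $\sum_R\sqrt{|R|}\,\hat f(R)^2\leq\sqrt3\,d/2$. The number of edges of the cube on which $f$ is not constant is therefore
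\[2^{N+1}\sum_{R}|R|\,\hat f(R)^2\leq\sqrt3\,d\sqrt N\cdot2^N,\]
which proves Lemma \ref{lem-cube}.

\end{document}
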